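\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dia}{\langle p\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
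\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A fixed point proof of small slope classicality]{A fixed point proof of small slope classicality on some compact PEL Shimura varieties of type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johansson's classicality theorem for overconvergent eigenforms on the compact Shimura varieties attached to totally indefinite quaternion algebras. It compares two fixed point formulas for the trace of $U_{p}^{n}$. The argument allows any ramification at $p$, and shows that the forms themselves are classical under the expected slope bound.
\end{abstract}

\maketitle

\section{Introduction}

Coleman \cite{Col1} proved that an overconvergent $U_{p}$-eigenform of weight $k\geq2$ is a classical modular form as soon as its slope is below $k-1$. Criteria of this kind supply the dense sets of classical points on eigenvarieties, and so they have been sought for many other Shimura varieties.

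Three main methods are in use. The first is Coleman's own, which passes through the rigid cohomology of the ordinary locus. It was carried to higher dimensions by Johansson \cite{Joh1} and by Tian and Xiao \cite{TiXi}, and it needs BGG complexes and information about the non-ordinary locus in characteristic $p$. The second is the analytic continuation of Buzzard and Kassaei \cite{Buz,Kas1,Kas2}, extended to Hilbert modular varieties by Pilloni and Stroh \cite{PiSt} and Bijakowski \cite{Bij}, among others. It gives the expected bound for curves, but the bounds in \cite{PiSt,Bij} deteriorate as the local degrees at $p$ grow, and they do not cover the whole range of \cite{Joh1}. The third is the higher Coleman theory of Boxer and Pilloni \cite{BoPi}. It reaches the expected bound for compact Shimura varieties of abelian type, using the Hodge--Tate period map, local cohomology and $p$-adic interpolation.

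Here we prove the main theorem of \cite{Joh1} by counting fixed points. Let $F$ be a totally real field of degree $d$, and let $B$ be a quaternion division algebra over $F$ which splits at the real places and at the primes $\mathfrak{p}_{1},\dots,\mathfrak{p}_{r}$ above $p$. These data define a compact PEL Shimura variety of dimension $d$ and level $K=K^{p}K_{p}$, with $K_{p}$ maximal. A weight is a tuple of integers $k=(k_{\sigma})$ indexed by the embeddings $\sigma:F\rightarrow\Qpb$. Put $d_{i}=[F_{\mathfrak{p}_{i}}:\Q_{p}]$, let $k_{i}$ be the sum of the $k_{\sigma}$ with $\sigma$ inducing $\mathfrak{p}_{i}$, and set
\[
h=\min_{\sigma}(k_{\sigma}-1),\qquad\lambda=\min_{i}\big((k_{i}-2d_{i})\min(1/2,1/d_{i})\big).
\]
We prove the following.

\begin{thm*}
Let $f$ be an overconvergent Hecke eigenform of weight $k$, with all $k_{\sigma}\geq2$, and let $s$ be its $U_{p}$-slope.

1) (Theorems \ref{thm:classical} and \ref{thm:old}) If $s<h$, then $f$ is a classical form of level $K^{p}K_{0}(p)$. If also $s<\min_{i}(k_{i}-2d_{i})/2$, then $f$ has the same system of Hecke eigenvalues as a $p$-stabilization of a classical eigenform of level $K$. In particular both conclusions hold when $s<\min(h,\lambda)$.

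2) (Corollary \ref{cor:curve}) Suppose that $F=\Q$, that $B$ has discriminant $\Delta$ and that the tame level is $\Gamma_{1}(N)$. If $s<k-1$, then the system of Hecke eigenvalues of $f$ is classical of level $\Gamma_{1}(N)\cap\Gamma_{0}(p\Delta)$.
\end{thm*}

The paper is organized as follows. Sections \ref{sec:groups} and \ref{sec:forms} fix the definitions and prove two standard lemmas. The argument itself is in section \ref{sec:fixed}. The holomorphic Lefschetz formula expresses the trace of $U_{p}^{n}$ on classical forms as a sum over the fixed points of the correspondence. Monsky's formula expresses the trace on overconvergent forms as the sum of \emph{the same terms} over those fixed points which lie in the ordinary-multiplicative locus. A fixed point is an abelian variety with an endomorphism $\gamma$, and its term is
\[
\prod_{\sigma}\frac{\alpha_{\sigma}^{k_{\sigma}-1}}{\beta_{\sigma}-\alpha_{\sigma}},
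\]
where the $\alpha_{\sigma}$ are the eigenvalues of $\gamma$ on differentials, and where $\alpha_{\sigma},\beta_{\sigma}$ have valuations $0,n$ in some order. If every $\alpha_{\sigma}$ is a unit, then $\gamma$ is \'etale and the point is ordinary-multiplicative. Otherwise the term is divisible by $p^{nh}$. The two traces therefore agree modulo $p^{nh}$, and this forces the two spaces of forms of slope less than $h$ to have the same dimension. A short calculation with principal series then removes $p$ from the level.

A few comments on the result are in order. Part 1) is stronger than the theorem of \cite{Joh1}, which treats systems of eigenvalues with $s<\min(h,\lambda)$. The stronger statement is within the scope of \cite{BoPi}, so our contribution is the proof. Its external inputs are the two trace formulas, which date from 1968 and 1971 and hold for general smooth varieties, the basic facts on the ordinary locus that are needed to define $U_{p}$, and standard representation theory of $\SL_{2}$. From \cite{Joh1} we take only definitions. We use no rigid cohomology, BGG complexes, resolution of the integral model, stratification of the non-ordinary locus, analytic continuation, perfectoid spaces or $p$-adic families. We do not discuss the complementary results of \cite{Joh1} on forms of larger slope outside the image of the theta operator. An extension to Hilbert modular varieties would have to account for the cusps, and we do not attempt it.

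\subsection{Acknowledgments}
Several ideas below are borrowed. For modular curves, the computation of traces of $U_{p}$ by the Reich--Monsky formula goes back to Dwork \cite{Dwo} and Katz \cite[Appendix III]{Kat}, and its relation to the Eichler--Selberg formula was studied by Koike \cite{Koi}; see also \cite[Appendix I]{Col2}. Our congruence of traces is a higher-dimensional relative of those formulas. The closest earlier use of traces to prove classicality that we know is \cite{Joh2}, which works with rigid cohomology, Igusa varieties and the Arthur--Selberg formula. Boxer and Pilloni \cite{BoPi} attach a slope bound to each of the $2^{d}$ types of locus fixed by $U_{p}$, and Proposition \ref{prop:key} can be seen as a pointwise version of their bounds.

\section{The group and its Shimura varieties}\label{sec:groups}

We fix an isomorphism $\Qpb\cong\C$ and let $v$ be the valuation with $v(p)=1$. We also fix a finite extension $L\subset\Qpb$ of $\Q_{p}$ containing every $\sigma(F)$.

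\subsection{The group at $p$}
Let $\cO_{B}$ be a maximal order of $B$, and let $G$ be the group over $\Z$ of units of $\cO_{B}$ with reduced norm in $\mathbb{G}_{m}$. It is called $G^{\star}$ in \cite{Joh1}. Write $\cO_{p}=\cO_{F}\otimes\Z_{p}$ and $F_{p}=F\otimes\Q_{p}$; each $\sigma$ extends to $F_{p}$. Fix $\cO_{B}\otimes\Z_{p}\cong M_{2}(\cO_{p})$ and let $\e$ be the idempotent $\diag(1,0)$. Then
\[
G(\Q_{p})=\{g\in\GL_{2}(F_{p})\mid\det g\in\Q_{p}^{\times}\}.
\]
Put $K_{p}=G(\Z_{p})$, and let $I=K_{0}(p)$ be its subgroup of matrices that are upper triangular modulo $p$. Let $T\subset G(\Q_{p})$ be the diagonal subgroup, and put
\[
T^{+}=\{\diag(b,b')\in T\mid b/b'\in p\cO_{p}\},\qquad t_{p}=\diag(1,p^{-1})\in T^{+}.
\]
For $t=\diag(b,b')\in T^{+}$ the Iwahori factorization of $I$ gives
\begin{equation}\label{eq:cosets}
ItI=\coprod_{x\in\cO_{p}/(b/b')}\begin{pmatrix}1&x\\0&1\end{pmatrix}tI.
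\end{equation}
Hence the double coset operators $[t]=[ItI]$ satisfy $[t][t']=[tt']$ on $T^{+}$.

\subsection{Moduli}
Let $K=K^{p}K_{p}$ be a level with $\det K=\widehat{\Z}^{\times}$, small enough that the objects below have no automorphisms. The levels $K_{1}(c,N)$ of \cite{Joh1} are of this kind. For $K'\subset G(\Q_{p})$ compact open, the Shimura variety $Sh_{K'}$ of level $K^{p}K'$ is smooth and projective of dimension $d$ over $\Q_{p}$. It classifies abelian schemes $A$ of dimension $2d$ up to isogeny, equipped with an action of $B^{op}$, a compatible polarization up to $\Q^{\times}$, a $K^{p}$-level structure, and a $K'$-orbit of $F_{p}$-linear symplectic similitudes $\eta:F_{p}^{2}\rightarrow\e V_{p}A$. We write $(A,\eta)$ for such an object. The group $G(\Q_{p})$ acts on the tower by $\eta\mapsto\eta g$.

Put $X=Sh_{K_{p}}$ and $Y=Sh_{I}$. When $K'\subseteq K_{p}$ we normalize $A$ in its isogeny class by $\e T_{p}A=\eta(\cO_{p}^{2})$, and similarly away from $p$. A point of $Y$ is then a pair $(A,H)$, where $A\in X$ and $H\subset A[p]$ is an $\cO_{B}$-stable subgroup with $\e H\cong\cO_{F}/p$; the group $\e H$ is generated by $\eta(p^{-1},0)$. By strong approximation $Y$ is geometrically connected, and $Y(\C)=\Gamma\backslash\mathfrak{H}^{d}$ for an irreducible cocompact lattice $\Gamma\subset\SL_{2}(\R)^{d}$ acting freely on the product $\mathfrak{H}^{d}$ of upper half planes. The scalar $p^{-1}\in G(\Q_{p})$ acts on $X$ and $Y$ by the diamond operator $\dia:A\mapsto A/A[p]$, which has finite order.

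\section{Automorphic forms and the operator $U_{p}$}\label{sec:forms}

From now on $k$ is a fixed weight with all $k_{\sigma}\geq2$.

\subsection{Line bundles and Hecke operators}
Over $L$ we have $\e H_{dR}^{1}(A)=\bigoplus_{\sigma}\cV_{\sigma}$, where $\cV_{\sigma}$ has rank $2$ and contains the Hodge line bundle $\omega_{\sigma}$. These bundles are $G(\Q_{p})$-equivariant, and so is the Kodaira--Spencer isomorphism
\begin{equation}\label{eq:KS}
\Omega^{1}\cong\bigoplus_{\sigma}\omega_{\sigma}\otimes(\cV_{\sigma}/\omega_{\sigma})^{-1}.
\end{equation}
Put
\[
\cE=\bigotimes_{\sigma}\omega_{\sigma}^{k_{\sigma}-2},\qquad W=\cE\otimes\Omega^{d},\qquad M=H^{0}(Y,W).
\]
Thus $M$ is the space of classical forms of weight $k$ and level $K^{p}I$. In all spaces of forms we extend scalars from $L$ to $\Qpb$.

For $t=\diag(b,b')\in T^{+}$, the operator $[t]$ on $H^{j}(Y,W)$ comes from the finite \'etale correspondence
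\[
(p_{1},p_{2}):Z_{t}=Sh_{I\cap tIt^{-1}}\rightarrow Y\times Y,\qquad p_{1}(A,\eta)=(A,\eta t),\quad p_{2}(A,\eta)=(A,\eta).
\]
Namely $[t]=\Tr_{p_{2}}\circ u\circ p_{1}^{*}$, where $u:p_{1}^{*}\cE\rightarrow p_{2}^{*}\cE$ is the equivariant structure and $\Tr_{p_{2}}$ is the trace on $d$-forms. We put
\[
\nu(t)=\prod_{\sigma}\sigma(b)^{k_{\sigma}-2},\qquad U_{t}=\nu(t)[t],\qquad U_{p}=U_{t_{p}}=[t_{p}].
\]
The formula for $\nu$ defines a character of all of $T$.

The correspondence $Z_{n}=Z_{t_{p}^{n}}$ gives $U_{p}^{n}$. It classifies triples $(A,H,D)$, where $D\subset A[p^{n}]$ is $\cO_{B}$-stable, $\e D\cong\cO_{F}/p^{n}$ and $D\cap H=0$. The map $p_{2}$ forgets $D$, the map $p_{1}$ divides by $D$, and $u$ is pullback along $A\rightarrow A/D$. In the notation of \cite{Joh1} our $W$ is $W(k,2d-\sum k_{\sigma})$, so $U_{p}$ has the normalization used there. If one identifies $W$ with $\bigotimes\omega_{\sigma}^{k_{\sigma}}$, it is the usual sum over $D$ divided by $p^{d}$.

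Let $\cH^{p}$ be a commutative algebra of Hecke operators away from $p$. A Hecke eigenform of level $K^{p}I$, or an overconvergent one, means an eigenvector for $\cH=\cH^{p}[U_{p},\dia]$. At level $K$ we replace $U_{p}$ by the spherical Hecke algebra at $p$.

\begin{defn}
A \emph{$p$-stabilization} of an eigenform $g$ of level $K$ is a $U_{p}$-eigenvector in $M$ which lies in the representation of $G(\Q_{p})$ generated by $g$.
\end{defn}

\subsection{Higher cohomology}
The next lemma goes back to Matsushima and Shimura \cite{MaSh}.

\begin{lem}\label{lem:vanishing}
Let $j>0$. Then $H^{j}(Y,W)=0$, unless $j=d$ and all $k_{\sigma}=2$. In that case it is a line on which $U_{t}$ acts by the integer $\deg p_{1}$, which is $p^{d}$ for $t=t_{p}$.
\end{lem}

\begin{proof}
A $W$-valued $(0,j)$-form on $Y(\C)$ is a family of smooth functions $\xi_{J}$ on $\Gamma\backslash\SL_{2}(\R)^{d}$, indexed by the sets $J$ of $j$ embeddings. The function $\xi_{J}$ has $\mathrm{SO}(2)$-weight $k_{\sigma}-2$ at $\sigma\in J$ and weight $k_{\sigma}$ at $\sigma\notin J$. The $\sigma$-component of $\bar{\partial}$ is the lowering operator $\nabla_{\sigma}^{-}$, whose adjoint is minus the raising operator $\nabla_{\sigma}^{+}$. Operators at different places commute, so the Laplacian is a sum of $d$ non-negative partial Laplacians, each preserving $J$. A harmonic form therefore satisfies $\nabla_{\sigma}^{+}\xi_{J}=0$ for $\sigma\in J$. Since $[\nabla_{\sigma}^{+},\nabla_{\sigma}^{-}]$ is multiplication by the weight,
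\[
0=\|\nabla_{\sigma}^{+}\xi_{J}\|^{2}=\|\nabla_{\sigma}^{-}\xi_{J}\|^{2}+(k_{\sigma}-2)\|\xi_{J}\|^{2}.
\]
So $\xi_{J}$ is invariant under the $\sigma$-th factor $\SL_{2}(\R)$, and it is constant because $\Gamma$ is irreducible. If it is nonzero, all its weights vanish, which means that $j=d$ and all $k_{\sigma}=2$. Then $W=\Omega^{d}$, and $\Tr_{p_{2}}\circ p_{1}^{*}$ multiplies the integral of a $(d,d)$-form by $\deg p_{1}$.
\end{proof}

\subsection{The ordinary locus and overconvergent forms}\label{sub:ord}
We recall the facts on which the definition of overconvergent forms and of their Hecke action rests.
\begin{enumerate}
\item The moduli problem of Deligne and Pappas gives a projective model $\mathcal{X}$ of $X$ over $\Z_{p}$, carrying a universal abelian scheme (see \cite{DePa}, and \cite[\S6]{Bou} for properness). At ordinary points $\mathcal{X}$ is smooth over $\Z_{p}$ and $\e\,\mathrm{Lie}(A)$ is invertible over $\cO_{F}\otimes\cO_{\mathcal{X}}$.
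\item The ordinary locus $X_{\F_{p}}^{ord}$ is the non-vanishing locus of the Hasse invariant, which is a section of an ample line bundle. We write $X^{ord}$ for its tube in the rigid analytic space attached to $X$.
\item For $A\in X^{ord}$ let $C_{n}(A)$ be the connected part of $A[p^{n}]$. The section $A\mapsto(A,C_{1}(A))$ of $Y\rightarrow X$ extends to a strict neighbourhood of $X^{ord}$ \cite[Theorem 3.5]{AnGa}.
\end{enumerate}
We identify $X^{ord}$ with its image $Y^{ord}$ under this section, the \emph{ordinary-multiplicative locus}.

\begin{defn}
The space of overconvergent forms of weight $k$ is $M^{\dagger}=\varinjlim_{V}H^{0}(V,W)$, where $V$ runs over the strict neighbourhoods of $X^{ord}$.
\end{defn}

Lifting a power of the Hasse invariant, we get a smooth affine open subscheme of $\mathcal{X}_{\cO_{L}}$ whose special fibre is the ordinary locus. Let $R$ be the weak completion of its coordinate ring. Then $R$ is the ring of overconvergent functions bounded by $1$ on $X^{ord}$. By (1) the bundle $\cE$ comes from an invertible $R$-module $E$, and $M^{\dagger}=E\otimes_{R}\Omega_{R}^{d}\otimes_{\cO_{L}}\Qpb$. By (3) the map $Fr:A\mapsto A/C_{1}(A)$ overconverges. It lifts the Frobenius of $X_{\F_{p}}^{ord}$, and so acts on $R$ by a finite locally free endomorphism. Put $\varphi=\dia^{-1}Fr$ and $Z_{n}^{ord}=p_{2}^{-1}(Y^{ord})$.

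\begin{lem}\label{lem:frobenius}
The map $p_{1}$ is an isomorphism $Z_{n}^{ord}\rightarrow Y^{ord}$. It identifies $p_{2}$ with $\varphi^{n}$, and $u$ with an overconvergent map $\cE\rightarrow(\varphi^{n})^{*}\cE$.
\end{lem}

\begin{proof}
If $(A,C_{1}(A),D)\in Z_{n}^{ord}$, then $A[p^{n}]=C_{n}(A)\oplus D$. So $A'=A/D$ is ordinary, and $C_{m}(A')$ is the image of $C_{m}(A)$ for $m\leq n$. Thus $p_{1}$ lands in $Y^{ord}$, and $Fr^{n}A'=A/A[p^{n}]=\dia^{n}A$. The inverse of $p_{1}$ sends $A'$ to $\varphi^{n}A'$, with $D=A'[p^{n}]/C_{n}(A')$. Finally $u$ is pullback along the isogeny $A'/C_{n}(A')\rightarrow A'$ induced by $p^{n}$, which overconverges by (3).
\end{proof}

Consequently $U_{p}$ acts on $M^{\dagger}$, with $U_{p}^{n}=\Tr_{\varphi^{n}}\circ u$, and the restriction map $M\rightarrow M^{\dagger}$ is $\cH$-equivariant.

\begin{rem}
One may also allow coefficients in $\C_{p}$. The operator $U_{p}$ is compact on the sections over small strict neighbourhoods, and slope decompositions of compact operators commute with complete extension of scalars \cite{Ser}. So the finite slope spaces over $\C_{p}$ are the base changes of those considered here, and our theorems hold for them too.
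\end{rem}

\section{Fixed points and classicality}\label{sec:fixed}

\subsection{Two trace formulas}
Let $S$ be a smooth algebraic or rigid analytic variety of dimension $d$, with a line bundle $\cE$. Let $(p_{1},p_{2}):Z\rightarrow S\times S$ be a correspondence with $p_{1}$ \'etale and $p_{2}$ finite flat, and let $u:p_{1}^{*}\cE\rightarrow p_{2}^{*}\cE$ be a map. They define an operator $\Theta=\Tr_{p_{2}}\circ u\circ p_{1}^{*}$ on the cohomology of $\cE\otimes\Omega^{d}$.

A \emph{fixed point} is a geometric point $z$ of $Z$ with $p_{1}(z)=p_{2}(z)$. There $u$ is a scalar $u_{z}$, and pullback along the germ $p_{2}p_{1}^{-1}$ is an endomorphism $\phi_{z}$ of the cotangent space at $p_{1}(z)$. We call $z$ \emph{non-degenerate} if $\phi_{z}-1$ is invertible, and then put
\[
\ell(z)=\frac{u_{z}}{\det(\phi_{z}-1)}.
\]

\begin{thm}[Holomorphic Lefschetz formula]\label{thm:AB}
Suppose that $S$ is projective over $\C$, that $p_{1}$ and $p_{2}$ are finite \'etale, and that all fixed points are non-degenerate. Then
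\[
\sum_{j}(-1)^{j}\Tr\big(\Theta\mid H^{j}(S,\cE\otimes\Omega^{d})\big)=\sum_{z}\ell(z).
\]
\end{thm}

\begin{proof}
See \cite[Theorem 4.12]{AtBo} for maps and \cite[\S3]{Ste} for correspondences. We recall why the heat kernel proof covers both. The operator $\Theta$ acts on the Dolbeault complex and commutes with $\bar{\partial}$. Hence the supertrace of $\Theta e^{-\epsilon\Box}$ is independent of $\epsilon>0$ and equals the left hand side. This supertrace is an integral over $Z$ of the heat kernel evaluated at $(p_{1}z,p_{2}z)$, so as $\epsilon\rightarrow0$ it concentrates at the fixed points. Near a fixed point the integral is the one attached to the map $p_{1}p_{2}^{-1}$. Its limit is the Atiyah--Bott term $u_{z}\det(\phi_{z}^{-1})/\det(1-\phi_{z}^{-1})=\ell(z)$.
\end{proof}

The second formula concerns nuclear operators in the sense of \cite{Mon}. For such an operator, each nonzero eigenvalue $a$ has a finite-dimensional generalized eigenspace, with a stable complement on which $\Theta-a$ is bijective, and only finitely many eigenvalues have valuation below a given bound. The trace is the sum of the eigenvalues with multiplicities, and it is additive in exact sequences.

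\begin{thm}[Monsky]\label{thm:Monsky}
Let $\cO$ be the ring of integers of a finite extension of $\Q_{p}$, with residue field $\F_{q}$. Let $R$ be the weak completion of a smooth $\cO$-algebra of relative dimension $d$, and let $\varphi$ be an $\cO$-algebra endomorphism of $R$ lifting the $q$-th power map. Let $E$ be an invertible $R$-module and let $u:E[1/p]\rightarrow\varphi^{*}E[1/p]$ be $R$-linear. Then $\Theta=\Tr_{\varphi}\circ u$ is nuclear on $E\otimes\Omega_{R}^{d}[1/p]$, and
\[
\Tr\Theta=\sum_{x}\ell(x),
\]
where $x$ runs over the $\overline{\Z}_{p}$-valued points of $R$ fixed by $\varphi$, and $\ell$ is formed with $(p_{1},p_{2})=(\mathrm{id},\varphi)$.
\end{thm}

\begin{proof}
The formula of \cite{Mon} is usually quoted as an alternating sum, and we explain how to pass from that form to this one. As $\varphi$ contracts residue discs, its fixed points are exactly the Teichm\"uller lifts of the $\F_{q}$-points. Let $P$ be a finite projective $R$-module with a $\varphi$-linear endomorphism $\Phi$. By \cite[\S3]{Wan}, the operator $y\mapsto\Tr_{\varphi}\circ y\circ\Phi$ on $\Hom_{R}(P,\Omega_{R}^{d})[1/p]$ is nuclear, and its trace $\tau(P)$ lies in $\cO$. The linear term of the identity of power series in \cite[Theorem 3.1]{Wan} reads
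\begin{equation}\label{eq:Wan}
\sum_{i=0}^{d}(-1)^{i}\tau(P\otimes\Omega_{R}^{i})=(-1)^{d}\sum_{x}\Tr\Phi_{x}.
\end{equation}
Scale $u$ to make it integral, and take $P=E^{\vee}$ with $\Phi$ the transpose of $u$. Then $\tau(P)=\Tr\Theta$. Apply \eqref{eq:Wan} to $P\otimes\Sym^{j}\Omega_{R}^{1}$ and sum over $j\geq0$. The sums converge because $\varphi$ is divisible by a uniformizer on $\Omega_{R}^{1}$. On the left, the terms with a given value of $i+j>0$ cancel, by exactness of the Koszul complex with terms $\Sym^{j}\Omega_{R}^{1}\otimes\Omega_{R}^{i}$. Only $\tau(P)$ remains. On the right we get $(-1)^{d}\sum_{x}u_{x}/\det(1-\phi_{x})=\sum_{x}\ell(x)$.
\end{proof}

We recover eigenvalues from traces as follows.

\begin{lem}\label{lem:powers}
Let $(a_{j})$ be a finite or null sequence of distinct elements of $\Qpb^{\times}$, let $m_{j}\in\Z$ and let $c\in\R$. If $v(\sum_{j}m_{j}a_{j}^{n})\geq nc$ for all $n\geq1$, then $m_{j}=0$ whenever $v(a_{j})<c$.
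\end{lem}

\begin{proof}
Discard the terms with $v(a_{j})\geq c$. This preserves the hypothesis and leaves finitely many terms. The Taylor series of the rational function $\sum_{j}m_{j}/(1-a_{j}x)$ then converges on the disc $v(x)>-c$. This disc contains every $a_{j}^{-1}$, so none of these points is a pole.
\end{proof}

\subsection{The fixed points of the Hecke correspondences}
We return to $Y$. The following computation is the heart of the proof.

\begin{prop}\label{prop:key}
Let $t\in T^{+}$ and let $z\in Z_{t}(\Qpb)$ be a fixed point.

a) The point $z$ is non-degenerate, and $v(\nu(t)\ell(z))\geq0$.

b) If $t=t_{p}^{n}$ and $z\notin Z_{n}^{ord}$, then $v(\ell(z))\geq nh$.
\end{prop}

\begin{proof}
a) Write $t=\diag(b,b')$ and $z=(A,\eta)$. The isomorphism $p_{1}(z)\cong p_{2}(z)$ is a $B^{op}$-linear quasi-isogeny $\gamma:A\rightarrow A$ with $\gamma\eta tI=\eta I$. Hence
\[
b\,\eta^{-1}\gamma\eta\in I\cdot\diag(1,b/b').
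\]
As $b/b'\in p\cO_{p}$, the trace of this matrix is a unit, and its determinant is $b/b'$ times a unit. So the image under $\sigma$ of its characteristic polynomial has one root of valuation $0$ and one of valuation $v(\sigma(b/b'))>0$.

Let $\alpha_{\sigma}$ and $\beta_{\sigma}$ be the scalars by which $\sigma(b)\gamma^{*}$ acts on the fibres of $\omega_{\sigma}$ and $\cV_{\sigma}/\omega_{\sigma}$. They are these two roots, in some order. Indeed, let $Q\in F[x]$ be the characteristic polynomial of $\gamma$ on the $F$-vector space $H_{1}(A(\C),\Q)$. Then $Q$ is the square of the characteristic polynomial of $\gamma$ on $\e V_{p}A$, and $\sigma(Q)$ is the square of that of $\gamma^{*}$ on $\cV_{\sigma}$. In particular $\beta_{\sigma}-\alpha_{\sigma}$ is a unit.

At $z$ the equivariant structure $p_{1}^{*}\cV_{\sigma}\rightarrow p_{2}^{*}\cV_{\sigma}$ is $\gamma^{*}$. Therefore $\nu(t)u_{z}=\prod\alpha_{\sigma}^{k_{\sigma}-2}$. By \eqref{eq:KS}, pullback along $p_{1}p_{2}^{-1}$ has eigenvalues $\alpha_{\sigma}/\beta_{\sigma}$ on the cotangent space, so $\phi_{z}$ has eigenvalues $\beta_{\sigma}/\alpha_{\sigma}\neq1$. Thus $z$ is non-degenerate, and
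\begin{equation}\label{eq:local}
\nu(t)\ell(z)=\prod_{\sigma}\frac{\alpha_{\sigma}^{k_{\sigma}-1}}{\beta_{\sigma}-\alpha_{\sigma}},\qquad v\big(\nu(t)\ell(z)\big)=\sum_{\sigma}(k_{\sigma}-1)\,v(\alpha_{\sigma})\geq0.
\end{equation}

b) Now $b=1$, $\nu(t)=1$, and each $v(\alpha_{\sigma})$ is $0$ or $n$. Suppose that $v(\ell(z))<nh$. By \eqref{eq:local} all the $\alpha_{\sigma}$ are units. Write $z=(A,H,D)$, so that $\gamma$ is an isogeny with kernel $D$ and $\gamma(H)=H$. Since $\mathcal{X}$ is proper, $A$ extends to an abelian scheme over the integers of a finite extension of $L$, and $\gamma$ extends with it. The determinant of $\gamma$ on the Lie algebra is the unit $\prod\alpha_{\sigma}^{2}$, so $\gamma$ is \'etale.

It follows that $D[p]$, which has order $p^{2d}$, injects into the special fibre. Hence $A$ is ordinary. It also follows that $\gamma$ is injective, hence bijective, on the connected group $C_{1}(A)$. So
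\[
C_{1}(A)\subseteq\gamma(A[p])=\gamma(H\oplus D[p])=H.
\]
Both groups have order $p^{2d}$. Thus $H=C_{1}(A)$, that is, $z\in Z_{n}^{ord}$.
\end{proof}

\subsection{Forms of small slope, for arbitrary $d$}
A superscript $<h$ will denote the sum of the generalized eigenspaces of $U_{p}$ for the eigenvalues of valuation less than $h$.

\begin{thm}\label{thm:classical}
Restriction is an isomorphism of $\cH$-modules $M^{<h}\rightarrow(M^{\dagger})^{<h}$.
\end{thm}

\begin{proof}
Choose $n_{0}\geq1$ such that $\dia^{n_{0}}=1$ and the residue field of $L$ embeds in $\F_{p^{n_{0}}}$, and let $n$ be a positive multiple of $n_{0}$. After an unramified extension of $L$, the residue field is $\F_{p^{n}}$ and $\varphi^{n}=Fr^{n}$ lifts the $p^{n}$-th power map. By Lemma \ref{lem:frobenius} and Theorem \ref{thm:Monsky}, the operator $U_{p}^{n}$ is nuclear on $M^{\dagger}$, and its trace is the sum of the $\ell(z)$ over the fixed points in $Z_{n}^{ord}$. By Theorem \ref{thm:AB} and Proposition \ref{prop:key} a), its alternating trace on $H^{*}(Y,W)$ is the sum of the $\ell(z)$ over all fixed points in $Z_{n}$. Proposition \ref{prop:key} b) now gives
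\[
v\Big(\Tr(U_{p}^{n}\mid M^{\dagger})-\sum_{j}(-1)^{j}\Tr\big(U_{p}^{n}\mid H^{j}(Y,W)\big)\Big)\geq nh.
\]
Applying Lemma \ref{lem:powers} to the eigenvalues of $U_{p}^{n_{0}}$, with $c=n_{0}h$, we get
\[
\dim(M^{\dagger})^{<h}=\sum_{j}(-1)^{j}\dim H^{j}(Y,W)^{<h}.
\]
The terms with $j>0$ vanish by Lemma \ref{lem:vanishing}, since in its exceptional case the slope is $d\geq1=h$. So $M^{<h}$ and $(M^{\dagger})^{<h}$ have the same finite dimension. If this dimension is nonzero, then $Y^{ord}$ is a non-empty open subset of the smooth geometrically connected variety $Y$. Restriction is then injective, hence bijective.
\end{proof}

\subsection{Removing $p$ from the level}
We first note that the same fixed point count gives the integrality of all the operators $U_{t}$.

\begin{lem}\label{lem:integral}
For $t\in T^{+}$, the eigenvalues of $U_{t}$ on $M$ have non-negative valuation.
\end{lem}

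\begin{proof}
We have $U_{t}^{n}=U_{t^{n}}$. By Theorem \ref{thm:AB}, Proposition \ref{prop:key} a) and Lemma \ref{lem:vanishing}, its trace on $M$ is integral for every $n\geq1$. Apply Lemma \ref{lem:powers} with $c=0$.
\end{proof}

Let $e_{i}$, $q_{i}$ and $\varpi_{i}$ be the ramification index, the residue cardinality and a uniformizer of $F_{\mathfrak{p}_{i}}$. Let $t_{i}\in T$ be $\diag(\varpi_{i},\varpi_{i}^{-1})$ at $\mathfrak{p}_{i}$ and $1$ at the other primes. We use the standard fact \cite[Proposition 3.5]{Cas} that the normalized principal series of $\SL_{2}(F_{\mathfrak{p}_{i}})$ attached to an unramified character $\chi$ is irreducible if
\begin{equation}\label{eq:irred}
\chi(t_{i})\notin\{1,-1,q_{i},q_{i}^{-1}\}.
\end{equation}

\begin{thm}\label{thm:old}
Let $f\in M$ be a Hecke eigenform whose $U_{p}$-eigenvalue $a$ satisfies $2v(a)<k_{i}-2d_{i}$ for all $i$. Then $f$ has the same $\cH$-eigenvalues as a $p$-stabilization of an eigenform of level $K$.
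\end{thm}

\begin{proof}
The representation $\varinjlim_{K'}H^{0}(Sh_{K'},W)$ of $G(\Q_{p})$ is admissible, and it is unitary up to a twist by the Petersson product. So it is semisimple. Let $\pi$ be an irreducible summand of the subrepresentation generated by $f$. The operators in $\cH^{p}[\dia]$ commute with $G(\Q_{p})$, so they act on $\pi$ by the eigenvalues of $f$. The projection of $f$ to $\pi$ is nonzero. Hence the commuting operators $[t]$, $t\in T^{+}$, have a common eigenvector $f'\in\pi^{I}$ with $U_{p}f'=af'$. It suffices to show that $\pi^{K_{p}}$ is a line, for then $f'$ is a $p$-stabilization of the eigenform spanning it.

Write $[t]f'=\psi(t)f'$. For any $t\in T$ we have $t^{-1}t_{p}^{n}\in T^{+}$ when $n$ is large, and $\psi(t_{p})=a\neq0$. So $\psi$ does not vanish on $T^{+}$ and extends to a character of $T$, trivial on $T\cap K_{p}$. Consider the homomorphism
\[
\mu:T\rightarrow\Q,\qquad\mu(t)=v(\nu(t)\psi(t)).
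\]
It vanishes on $T\cap K_{p}$. It also vanishes on the scalar $p$: if $\dia^{n}=1$, then $p^{-n}$ acts on $M$ by pullback along multiplication by $p^{n}$, which is the scalar $\nu(p^{n})$. Since $pt_{p}^{2}\equiv\prod t_{i}^{e_{i}}$ modulo $T\cap K_{p}$, we get $\sum_{i}e_{i}\mu(t_{i})=2v(a)$. By Lemma \ref{lem:integral} we have $\mu(t_{p}t_{i}^{m})\geq0$ for all $m\geq0$, so each $\mu(t_{i})\geq0$. Therefore
\begin{equation}\label{eq:negative}
e_{i}\,v(\psi(t_{i}))=e_{i}\mu(t_{i})-(k_{i}-2d_{i})\leq2v(a)-(k_{i}-2d_{i})<0.
\end{equation}

Let $\mathcal{N}\subset G(\Q_{p})$ be the upper unipotent subgroup, and let $\delta(\diag(b,b'))=|N_{F_{p}/\Q_{p}}(b/b')|_{p}$. The image of $f'$ in the Jacquet module $\pi_{\mathcal{N}}$ is nonzero. Otherwise the average of $f'$ over $t_{p}^{-n}(\mathcal{N}\cap I)t_{p}^{n}$ would vanish for some $n$, and applying $t_{p}^{n}$ would give $U_{p}^{n}f'=0$. By \eqref{eq:cosets}, the group $T$ acts on this image through $\delta\psi$. As $\pi_{\mathcal{N}}$ is finite-dimensional and $T$ is abelian, $\delta\psi$ is also a quotient of $\pi_{\mathcal{N}}$. Frobenius reciprocity then embeds $\pi$ in the normalized principal series of the unramified character $\chi=\delta^{1/2}\psi$.

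Since $G(\Q_{p})=T\cdot\prod_{i}\SL_{2}(F_{\mathfrak{p}_{i}})$, this principal series restricts on $\prod_{i}\SL_{2}(F_{\mathfrak{p}_{i}})$ to the tensor product of the principal series of the factors. By \eqref{eq:negative}, the number $\chi(t_{i})=q_{i}^{-1}\psi(t_{i})$ has valuation less than $-v(q_{i})$, so \eqref{eq:irred} holds for every $i$. The principal series is therefore irreducible, and equal to $\pi$. By the Iwasawa decomposition its $K_{p}$-fixed vectors form a line.
\end{proof}

As $\lambda\leq\min_{i}(k_{i}-2d_{i})/2$, Theorems \ref{thm:classical} and \ref{thm:old} prove part 1) of the theorem in the introduction.

\subsection{The case $F=\Q$}
Here $G=B^{\times}$ and $h=k-1$. Let $\Delta$ be the discriminant of $B$, and let $K$ be the subgroup of type $\Gamma_{1}(N)$ in $(\cO_{B}\otimes\widehat{\Z})^{\times}$, where $N\geq5$ is prime to $p\Delta$.

\begin{cor}\label{cor:curve}
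An overconvergent Hecke eigenform $f$ of weight $k\geq2$ and slope less than $k-1$ is a classical form of level $K^{p}K_{0}(p)$. Its system of Hecke eigenvalues occurs in the elliptic cusp forms of weight $k$ and level $\Gamma_{1}(N)\cap\Gamma_{0}(p\Delta)$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:classical}. For the second, take an irreducible summand of the automorphic representation of $B^{\times}$ generated by $f$. It is the discrete series of weight $k$ at infinity, so it is not a character. By \cite[\S\S14--15]{JaLa} it transfers to a cuspidal representation of $\GL_{2}$ with the same components away from $\Delta$. At a prime $l\mid\Delta$ the original component has a vector fixed by the units of the maximal order, so it is an unramified character. Its transfer is an unramified twist of the Steinberg representation, which has a $\Gamma_{0}(l)$-fixed vector.
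\end{proof}

\begin{thebibliography}{99}

\bibitem{AnGa} Andreatta, F., Gasbarri, C.: The canonical subgroup for families of abelian varieties. Compositio Math. 143, 566--602 (2007)

\bibitem{AtBo} Atiyah, M. F., Bott, R.: A Lefschetz fixed point formula for elliptic complexes II. Applications. Ann. of Math. 88, 451--491 (1968)

\bibitem{Bij} Bijakowski, S.: Classicit\'e de formes modulaires de Hilbert. Ast\'erisque 382 (2016)

\bibitem{Bou} Boutot, J.-F.: Vari\'et\'es de Shimura: le probl\`eme de modules en in\'egale caract\'eristique. In ``Vari\'et\'es de Shimura et fonctions $L$'', Publ. Math. Univ. Paris VII 6 (1979)

\bibitem{BoPi} Boxer, G., Pilloni, V.: Higher Coleman theory. arXiv:2110.10251

\bibitem{Buz} Buzzard, K.: Analytic continuation of overconvergent eigenforms. J. Amer. Math. Soc. 16, 29--55 (2003)

\bibitem{Cas} Casselman, W.: The unramified principal series of $p$-adic groups I. The spherical function. Compositio Math. 40, 387--406 (1980)

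\bibitem{Col1} Coleman, R. F.: Classical and overconvergent modular forms. Invent. Math. 124, 215--241 (1996)

\bibitem{Col2} Coleman, R. F.: $p$-adic Banach spaces and families of modular forms. Invent. Math. 127, 417--479 (1997)

\bibitem{DePa} Deligne, P., Pappas, G.: Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant. Compositio Math. 90, 59--79 (1994)

\bibitem{Dwo} Dwork, B.: On Hecke polynomials. Invent. Math. 12, 249--256 (1971)

\bibitem{JaLa} Jacquet, H., Langlands, R. P.: Automorphic forms on $\GL(2)$. Lecture Notes in Math. 114, Springer (1970)

\bibitem{Joh1} Johansson, C.: Classicality for small slope overconvergent automorphic forms on some compact PEL Shimura varieties of type C. arXiv:1208.1034

\bibitem{Joh2} Johansson, C.: A trace formula approach to control theorems for overconvergent automorphic forms. arXiv:1309.7239

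\bibitem{Kas1} Kassaei, P. L.: A gluing lemma and overconvergent modular forms. Duke Math. J. 132, 509--529 (2006)

\bibitem{Kas2} Kassaei, P. L.: Overconvergence and classicality: the case of curves. arXiv:0708.0962

\bibitem{Kat} Katz, N. M.: $p$-adic properties of modular schemes and modular forms. In ``Modular functions of one variable III'', Lecture Notes in Math. 350, 69--190, Springer (1973)

\bibitem{Koi} Koike, M.: On some $p$-adic properties of the Eichler--Selberg trace formula. Nagoya Math. J. 56, 45--52 (1975)

\bibitem{MaSh} Matsushima, Y., Shimura, G.: On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes. Ann. of Math. 78, 417--449 (1963)

\bibitem{Mon} Monsky, P.: Formal cohomology III. Fixed point theorems. Ann. of Math. 93, 315--343 (1971)

\bibitem{PiSt} Pilloni, V., Stroh, B.: Surconvergence et classicit\'e: le cas Hilbert. J. Ramanujan Math. Soc. 32 (2017)

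\bibitem{Ser} Serre, J.-P.: Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques. Publ. Math. IH\'ES 12, 69--85 (1962)

\bibitem{Ste} Stern, M.: Fixed point theorems from a de Rham perspective. Asian J. Math. 13 (2009); arXiv:math/0606564

\bibitem{TiXi} Tian, Y., Xiao, L.: $p$-adic cohomology and classicality of overconvergent Hilbert modular forms. Ast\'erisque 382 (2016); arXiv:1308.0779

\bibitem{Wan} Wan, D.: Higher rank case of Dwork's conjecture. J. Amer. Math. Soc. 13, 807--852 (2000); arXiv:math/0005309

\end{thebibliography}
\end{document}
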